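\documentclass{amsart}
\usepackage{amsmath, amsthm, amsfonts, amssymb}

\newtheorem{theo}{Theorem}
\newtheorem{lemm}{Lemma}
\newtheorem{defi}{Definition}
\newtheorem{prop}{Proposition}

\def\bC{{\mathbb C}}
\def\bR{{\mathbb R}}
\def\bD{{\mathbb D}}
\def\cF{{\mathcal F}}
\def\pd{\partial}
\def\op{\overline\partial}
\def\vol{\operatorname{vol}}
\def\artanh{\operatorname{artanh}}
\newcommand{\heading}[1]{\bigskip\begin{center}{\bf #1}\end{center}\nopagebreak}
\newcommand{\lead}[1]{\medskip\noindent{\bf #1}\ }
\newcommand{\refitem}[1]{\medskip\noindent[#1]\ }

\begin{document}

\title[A short proof for uniformly squeezing domains]
{Uniformly squeezing domains: a short proof of Yeung's theorems,
and a counterexample to K\"ahler-hyperbolicity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\thanks{{\it Key Words: uniform squeezing, hyperconvexity, invariant metrics,
K\"ahler-hyperbolicity.} {\it 2020 Mathematics Subject Classification.}
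32F45, 32U10, 32Q20}

\maketitle

\noindent
{\bf Abstract} {\it We give a short proof of Yeung's theorems that a uniformly
squeezing domain is hyperconvex, that its four classical invariant metrics are
quasi-isometric, and that its Bergman and K\"ahler-Einstein metrics are complete
with bounded geometry. Hyperconvexity is obtained first, from the Schwarz lemma
and Montel's theorem alone. The original statement also asserts that the two
K\"ahler metrics are K\"ahler-hyperbolic. We show by an explicit domain in
$\bC^3$ that this assertion is false, and we correct four of the comparison
constants.}

\heading{\S0 Introduction}

This note aims to prove the main results of Yeung's paper [Y], namely its
Theorems 1 and 2, by as direct a route as possible. They concern the following
class of domains. We write $B_r$ for the ball of radius $r$ about $0$ in $\bC^n$.

\begin{defi}
Let $0<a<b$. A bounded domain $M\subset\bC^n$ is $(a,b)$-uniformly squeezing if
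every $x\in M$ admits an injective holomorphic map $\varphi_x:M\to\bC^n$ such that
$\varphi_x(x)=0$ and $B_a\subset\varphi_x(M)\subset B_b$.
\end{defi}

These are the holomorphic homogeneous regular domains of Liu-Sun-Yau [LSY].
Bounded homogeneous domains, bounded domains with a compact quotient and
Teichm\"uller spaces are all of this kind.

\begin{theo}
Let $M$ be uniformly squeezing. Then\\
(a). its Bergman metric is complete,\\
(b). it is pseudoconvex, and\\
(c). it carries a complete K\"ahler-Einstein metric.
\end{theo}

Let $g_K, g_C, g_B, g_{KE}$ be the Kobayashi, Carath\'eodory, Bergman and
K\"ahler-Einstein metrics, each regarded as a squared length and normalized as
in \S1. In the next statement we keep the lettering of [Y, Theorem 2].

\begin{theo}
Let $M\subset\bC^n$ be $(a,b)$-uniformly squeezing and put $s=a/b$. Let $g$ be
either $g_B$ or $g_{KE}$, with connection $\nabla$ and curvature tensor $R$.\\
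(a). The four metrics are quasi-isometric:
\begin{eqnarray*}
s^2g_K\leqslant&g_C&\leqslant g_K,\\
s^2g_K\leqslant&g_B&\leqslant (n+1)s^{-2n-2}g_K,\\
n^{-1}s^2g_K\leqslant&g_{KE}&\leqslant n^{n-1}s^{-2n}g_K.
\end{eqnarray*}
(b). $\Vert\nabla^NR\Vert_g\leqslant C(n,s,N)$ for every $N\geqslant0$.\\
(c). $\Vert\nabla^N(g_B-g_{KE})\Vert_g\leqslant C(n,s,N)$ for every $N\geqslant0$.\\
(d). $g$ is complete, its curvature is bounded, and its injectivity radius is at
least $c(n,s)>0$.\\
(f). $M$ is hyperconvex: there is a continuous plurisubharmonic function
$u:M\to[-1,0)$ which tends to $0$ at $\pd M$.
\end{theo}

This differs from the printed statement in two respects, and in both the printed
statement is false. First, four constants in (a) have been changed, for reasons
given at the end of \S3. Second, we omit part (e), according to which $g_B$ and
$g_{KE}$ are K\"ahler-hyperbolic. This term means, following Gromov [Gr], that on
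the universal covering the K\"ahler form is the differential of a bounded
$1$-form. Let $\bD$ be the unit disc.

\begin{theo}
Put $F(z)=\artanh z_1+\sqrt{-1}\,\artanh z_2$. The contractible domain
$$M=\{(z,w)\in\bD^2\times\bC:\ |w|^2<(1-|z_1|^2)(1-|z_2|^2)\,e^{-|F(z)|^2}\}$$
is $(1/\sqrt5,\sqrt2)$-uniformly squeezing, but neither $g_B$ nor $g_{KE}$ is
K\"ahler-hyperbolic on it. The product $M\times\bD^{n-3}$ is a counterexample in
any dimension $n>3$.
\end{theo}

The main simplification concerns the convexity statements. In [Y],
pseudoconvexity comes from a study of the Bergman kernel and of the Jacobians of
the $\varphi_x$ near the boundary. Hyperconvexity comes last. It uses the
K\"ahler-Einstein metric, its regularity theory, and the gradient estimate behind
(e), so that Theorem 3 invalidates that proof. We know of no other proof in the
literature. Here both properties follow from one observation. If $x_k\to\pd M$
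and $\varphi_{x_k}\to\psi$, then $\psi$ stays away from $0$. The bounded maps
$\varphi_{x_k}-\psi$ are therefore small on compact sets, but not at $x_k$.

\bigskip
We turn to earlier work and to what is borrowed from it. The equivalence of
$g_K,g_C,g_B$ on these domains goes back to [LSY]. Deng-Guan-Zhang [DGZ1] gave the
shortest earlier proof of Theorem 1(a),(b) known to us. They show that the
Carath\'eodory distance is complete, and quote the fact that this implies
pseudoconvexity. Our Lemma 3 is their completeness argument. For hyperconvexity
they refer to [Y]. Zimmer [Z3] treats pseudoconvexity and the Bergman metric in a
wider class, using Green functions and $L^2$ estimates for $\op$.

Lemma 4 is the comparison with two balls of [LSY] and [Y], shortened by using the
monotonicity of the Bergman extremal problems. In Lemma 5 the Bergman case follows
[Y]. The K\"ahler-Einstein case is Calabi's third order estimate [Ca], in the form
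given to it in [PSS] and [SW], and we include its proof. Subtracting a normal
limit is a familiar device; it is applied to Bergman kernels in [Z2, \S3], for
example. What we believe to be new is the proof of Lemma 2, and Theorem 3.

The result closest to Theorem 3 is Zimmer's example [Z1] of a domain biholomorphic
to $\bD^2$ on which the logarithm of the Bergman kernel has unbounded gradient.
It rules out one primitive of the K\"ahler form, whereas Theorem 3 rules out all
of them. The use of a M\"obius map between tangent balls in Lemma 6 is adapted from
[Y, Proposition 1(b)]. Other uniformly squeezing Hartogs domains appear in [DGZ2].
Lemma 7 combines the Weyl translations of Fock space with the usual isoperimetric
obstruction to a bounded primitive (cf. [Gr]).

\heading{\S1 Notation and preliminaries}

Let $g_o$ be the Euclidean metric and $D\subset\bC^n$ a bounded domain. The metrics
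$g_C\leqslant g_K$ do not increase under holomorphic maps. At the centre of $B_r$
both equal $r^{-2}g_o$, and on $B_1$ both are at least $g_o$.

Let $K$ be the Bergman kernel of $D$, so that
$(g_B)_{i\bar j}=\pd_i\pd_{\bar j}\log K(z,z)$. With $f$ ranging over holomorphic
functions on $D$ of $L^2$-norm at most $1$, we have the classical formulas
\begin{equation}\label{ext}
K(z,z)=\sup_f|f(z)|^2,\qquad K(z,z)\,g_B(v)=\sup_{f(z)=0}|df_z(v)|^2 .
\end{equation}
Both quantities decrease when $D$ is enlarged. At the centre of $B_r$ one has
$K=1/\vol B_r$ and $g_B=(n+1)r^{-2}g_o$. Multiplying the extremal function of the
first problem by a holomorphic $h:D\to\bD$ with $h(z)=0$ gives a competitor for the
second. This yields Lu's inequality [Lu],
\begin{equation}\label{lu}
g_C\leqslant g_B .
\end{equation}

The Einstein condition is normalized as
\begin{equation}\label{ke}
\pd_i\pd_{\bar j}\log\det g=(n+1)g_{i\bar j},
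\end{equation}
so that $g_{KE}=g_K$ on a ball, as in [Y]. Beyond textbook facts we quote only the
following general results, all of which are quoted in [Y] as well.

\begin{prop}
Let $D$ be a bounded pseudoconvex domain.\\
(a). {\rm([CY], [MY])} $D$ has a unique complete K\"ahler metric $g_{KE}^D$
satisfying \eqref{ke}. In particular this metric is invariant under
biholomorphisms.\\
(b). {\rm(Schwarz lemma for volumes, [MY])} If $B\subset D$ is a ball, then
$\det g^D_{KE}\leqslant\det g^B_{KE}$ on $B$.\\
(c). {\rm(Yau's Schwarz lemma with Royden's constant, [Ro])} If $B\supset D$ is a
ball, then $g^B_{KE}\leqslant n\,g^D_{KE}$ on $D$.
\end{prop}

\begin{prop}
{\rm(Schauder estimates, [GT, Chapter 6])} Let $v$ be a smooth solution on a ball
of a homogeneous, uniformly elliptic linear equation of second order, with
coefficients bounded in $C^{m,\alpha}$, where $m\geqslant0$ and $0<\alpha<1$. On a
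smaller concentric ball, $\Vert v\Vert_{C^{m+2,\alpha}}\leqslant C\sup|v|$. Here $C$
depends only on the balls, $m$, $\alpha$, the ellipticity constant and the bound
for the coefficients.
\end{prop}

\heading{\S2 Hyperconvexity and related properties}

In \S2 and \S3, $M$ is $(a,b)$-uniformly squeezing. After dividing each $\varphi_x$
by $b$, we have $B_s\subset\varphi_x(M)\subset B_1$. Note that
$\varphi_x^{-1}(\overline{B_r})$ is compact whenever $r<s$.

\begin{lemm}
$|\varphi_x(p)|\geqslant s\,|\varphi_p(x)|$ for all $x,p\in M$.
\end{lemm}

\lead{Proof} We may assume $\varphi_x(p)\in B_s$. Let $T$ be an automorphism of $B_1$
exchanging $0$ and $\varphi_p(x)$. The map
$T\circ\varphi_p\circ\varphi_x^{-1}:B_s\to B_1$ fixes $0$ and sends $\varphi_x(p)$ to
$\varphi_p(x)$. Apply the Schwarz lemma. \qed

\begin{lemm}
$M$ is hyperconvex.
\end{lemm}

\lead{Proof} Take compact sets $L_1\subset L_2\subset\cdots$ in $M$ whose interiors
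cover $M$. Let $\cF_j$ be the family of holomorphic maps $f:M\to\bC^n$ with
$|f|\leqslant\frac12$ on $M$ and $|f|\leqslant e^{-j}$ on $L_j$. Put
$$u_j=\frac1j\log\sup_{f\in\cF_j}|f|,\qquad u=\sup_{j\geqslant1}u_j .$$
Since $\cF_j$ contains a constant of norm $e^{-j}$, we have $-1\leqslant u_j<0$ on
$M$ and $u_j=-1$ on $L_j$. Since $\cF_j$ is locally equicontinuous, $u_j$ is
continuous. Being a supremum of plurisubharmonic functions, it is then
plurisubharmonic. On $L_j$ we have $u=\max(u_1,\dots,u_j)$. Hence $u$ is continuous
and plurisubharmonic, with values in $[-1,0)$.

Let $x_k\to\pd M$. It suffices to show that $u(x_k)\to0$ along a subsequence. By
Montel's theorem we may thus assume that $\varphi_{x_k}\to\psi$ locally uniformly.
Fix $p\in M$. For each $r<s$ the sequence $x_k$ eventually stays outside
$\varphi_p^{-1}(\overline{B_r})$, so $\liminf_k|\varphi_p(x_k)|\geqslant s$. Lemma 1
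now gives
$$|\psi(p)|\geqslant s^2\qquad\mbox{for every }p\in M.$$
Put $f_k=\frac14(\varphi_{x_k}-\psi)$. For fixed $j$ we have $f_k\in\cF_j$ when $k$ is
large, while $|f_k(x_k)|=\frac14|\psi(x_k)|\geqslant s^2/4$. Therefore
$\liminf_k u(x_k)\geqslant\frac1j\log(s^2/4)$. Let $j\to\infty$. \qed

\begin{lemm}
$g_B$ is complete.
\end{lemm}

\lead{Proof} By \eqref{lu}, $g_B\geqslant g_C\geqslant\varphi_x^*g_o$ on all of $M$.
So for every $x$, the Bergman ball of radius $s/2$ about $x$ lies in the compact set
$\varphi_x^{-1}(\overline{B_{s/2}})$. A Cauchy sequence eventually stays in such a
ball, and hence converges. \qed

\lead{Proof of Theorem 1} Part (a) is Lemma 3. With $u$ as in Lemma 2, $-\log(-u)$ is
a plurisubharmonic exhaustion, which gives (b). Proposition 1(a) then gives (c). \qed

\heading{\S3 Metric properties}

\begin{lemm}
Let $D$ be a pseudoconvex domain with $B_r\subset D\subset B_1$. At the origin, the
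metrics of $D$ satisfy
\begin{gather*}
g_o\leqslant g_C\leqslant g_K\leqslant r^{-2}g_o,\qquad
g_o\leqslant g_B\leqslant(n+1)r^{-2n-2}g_o,\\
n^{-1}g_o\leqslant g_{KE}\leqslant n^{n-1}r^{-2n}g_o .
\end{gather*}
\end{lemm}

\lead{Proof} The first chain follows from the two inclusions, and then
$g_B\geqslant g_o$ by \eqref{lu}. By \eqref{ext},
$$K(0,0)\geqslant\frac1{\vol B_1},\qquad
K(0,0)\,g_B\leqslant\frac{(n+1)r^{-2}}{\vol B_r}\,g_o ,$$
which gives the upper bound for $g_B$. The eigenvalues of $g_{KE}$ with respect to
$g_o$ are at least $1/n$ by Proposition 1(c), and their product is at most $r^{-2n}$
by Proposition 1(b). So each is at most $n^{n-1}r^{-2n}$. \qed

\medskip
Fix $x\in M$ and identify $M$ with $D=\varphi_x(M)$. We call a constant uniform if it
depends only on $n$, $s$ and the order of differentiation involved, and we denote
such constants by $C$. For $z\in B_{s/2}$, Lemma 4 applies to $\frac12(D-z)$ with
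$r=s/4$. Thus for $g=g_B$ or $g_{KE}$,
\begin{equation}\label{c0}
C^{-1}g_o\leqslant g\leqslant Cg_o\qquad\mbox{on }B_{s/2}.
\end{equation}

\begin{lemm}
For $g=g_B$ or $g_{KE}$, the partial derivatives of each order of the coefficients
$g_{i\bar j}$ are uniformly bounded on $B_{s/4}$.
\end{lemm}

\lead{Proof} On $B_{s/2}$ we have $1/\vol B_1\leqslant K(z,z)\leqslant1/\vol B_{s/2}$
by \eqref{ext}. As $|K(z,w)|^2\leqslant K(z,z)K(w,w)$, the holomorphic function
$K(z,\bar w)$ is uniformly bounded on $B_{s/2}\times B_{s/2}$. Cauchy's estimates now
bound all derivatives of $\log K(z,z)$ on $B_{s/4}$. This settles the case of $g_B$.

Let $g=g_{KE}$ and $\Delta=g^{i\bar j}\pd_i\pd_{\bar j}$. In our fixed chart, regard
$\Gamma^k_{ij}=g^{k\bar l}\pd_ig_{j\bar l}$ as a tensor, and put $S=|\Gamma|_g^2$ and
$H=\sum_kg_{k\bar k}$. By \eqref{c0}, on $B_{s/2}$ the function $H$ is uniformly
bounded and $S$ is uniformly comparable to $\sum|\pd_kg_{i\bar j}|^2$. Expand
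$\sum_k\pd_k\pd_{\bar k}\log\det g=(n+1)H$ and use the K\"ahler identity
$\pd_k\pd_{\bar k}g_{i\bar j}=\pd_i\pd_{\bar j}g_{k\bar k}$. This gives
\begin{equation}\label{H}
\Delta H=(n+1)H+\sum_kg^{i\bar q}g^{p\bar j}\,\pd_kg_{i\bar j}\,\pd_{\bar k}g_{p\bar q}
\geqslant C^{-1}S .
\end{equation}

Next, $\nabla_{\bar l}\Gamma^k_{ij}=\pd_{\bar l}\Gamma^k_{ij}$ is minus the curvature
tensor. By the second Bianchi identity,
$g^{m\bar l}\nabla_m\nabla_{\bar l}\Gamma^k_{ij}=-\nabla_i{\rm Ric}^k_j=0$.
Interchanging the two derivatives adds one Ricci term for each index of $\Gamma$,
with opposite signs for upper and lower indices. Thus
$g^{m\bar l}\nabla_{\bar l}\nabla_m\Gamma=-(n+1)\Gamma$, and
$$\Delta S=|\nabla\Gamma|^2-(n+1)S,$$
where $\nabla\Gamma$ comprises the derivatives of both types.

Fix a smooth $\chi\geqslant0$ with compact support in $B_{s/2}$ and equal to $1$ on
$B_{s/3}$. Since $|dS|\leqslant C\sqrt S\,|\nabla\Gamma|$, completing the square gives
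$$\Delta(\chi^2S)\geqslant\chi^2|\nabla\Gamma|^2-C\chi\sqrt S\,|\nabla\Gamma|-CS
\geqslant-C'S$$
with $C'$ uniform. By \eqref{H}, $\Delta(\chi^2S+AH)\geqslant0$ for a uniform $A>0$.
The maximum principle yields $S\leqslant A\sup_{B_{s/2}}H$ on $B_{s/3}$. So $g$ is
uniformly bounded in $C^1(B_{s/3})$.

The functions $v_k=\pd_k\log\det g=g^{i\bar j}\pd_ig_{k\bar j}$ are therefore
uniformly bounded on $B_{s/3}$. By \eqref{ke},
$$\pd_{\bar j}v_k=(n+1)g_{k\bar j},\qquad\mbox{and hence}\qquad\Delta v_k=(n+1)v_k .$$
By Proposition 2 and the second equation, a $C^{m,\alpha}$ bound for $g$ gives a
$C^{m+2,\alpha}$ bound for $v_k$ on a smaller ball. By the first equation this is a
$C^{m+1,\alpha}$ bound for $g$. We conclude by induction from $m=0$, on balls whose
radii decrease from $s/3$ towards $s/4$. \qed

\lead{Proof of Theorem 2} Lemma 4, with $D=\varphi_x(M)$ and $r=s$, gives (a) at $x$.
In the chart $\varphi_x$, the components of the tensors in (b) and (c) are universal
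polynomials in the $g^{i\bar j}$, the coefficients of $g_B$ and $g_{KE}$, and the
derivatives of these coefficients. So (b) and (c) follow from \eqref{c0} and Lemma 5.

In (d) only the injectivity radius remains. By Lemma 5, the coefficients of the
geodesic equation are uniformly bounded in $C^2(B_{s/4})$. Hence $\exp_x$, read in
the chart, is defined on a ball of uniform radius and has uniformly bounded second
derivatives there. Its differential at $0$ is the identity, so it embeds a smaller
ball of uniform radius. With \eqref{c0} this proves (d). Part (f) is Lemma 2. \qed

\lead{Remark} We explain the changes in (a). The upper constants for $g_B$ and $g_{KE}$
in [Y, Theorem 2] are $[2\pi a^{-3}(2b/a)^n]^2$ and $b^{4n-2}n^{n-1}/a$. Rescaling the
charts replaces $(a,b)$ by $(\lambda a,\lambda b)$ and leaves the metrics unchanged,
yet it can make either constant arbitrarily small. So neither can hold. (The proof of
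[Y, Proposition 3] ends with a different constant for $g_{KE}$, namely
$n^{n-1}s^{-2n+2}$. We do not claim that exponent.)

The lower constant for $g_C$ and $g_B$ in [Y] is $s$. This is correct for lengths, but
not for their squares. Let $A=\{r<|z|<1/r\}$ and $\ell=\log(1/r)$. Using $z\mapsto rz$
or $z\mapsto r/z$, followed by automorphisms of $\bD$, one sees that $A\times\bD$ is
$(r-r^2,\sqrt2)$-uniformly squeezing. The Bergman kernel of $A$ on the diagonal is
$\sum_{k\in\mathbb Z}c_k|z|^{2k-2}$, where $c_0=1/(4\pi\ell)$ and
$c_k=c_{-k}=k/(\pi(r^{-2k}-r^{2k}))$ for $k>0$. On the vector $\pd/\pd z$ at $(1,0)$ we
get, as $r\to0$,
$$g_C\leqslant g_B=\frac{\sum k^2c_k}{\sum c_k}=O(r^2\ell),\qquad
g_K=\Big(\frac\pi{4\ell}\Big)^2 .$$
Hence the exponent in the lower constant $s^2$ cannot be reduced.

\heading{\S4 The example}

In this section $i=\sqrt{-1}$ and $\rho(z)=(1-|z_1|^2)(1-|z_2|^2)$. For a holomorphic
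function $G$ on $\bD^2$ put
$$M_G=\{(z,w)\in\bD^2\times\bC:\ |w|^2<\rho(z)e^{-|G(z)|^2}\}.$$
The domain of Theorem 3 is $M=M_F$. It is bounded, and it contracts onto
$\bD^2\times\{0\}$ by scaling $w$.

\begin{lemm}
$M$ is $(1/\sqrt5,\sqrt2)$-uniformly squeezing.
\end{lemm}

\lead{Proof} Let $x\in M$ lie over $p\in\bD^2$. Choose automorphisms $m_j$ of $\bD$ with
$m_j(0)=p_j$. Put $m(z)=(m_1(z_1),m_2(z_2))$, $G=F\circ m-F(p)$ and
$$h=\sqrt{m_1'm_2'}\,\exp\big(-\overline{F(p)}\,G-\tfrac12|F(p)|^2\big).$$
Then $h$ is holomorphic without zeros, and
$(\rho e^{-|F|^2})\circ m=|h|^2\rho e^{-|G|^2}$. So $(z,w)\mapsto(m(z),h(z)w)$ maps
$M_G$ biholomorphically onto $M$. Under it $x$ corresponds to a point $(0,w_0)$ with
$|w_0|<1$.

We have $G(0)=0$ and
$$\Big|\frac{\pd G}{\pd z_j}\Big|=\frac{|m_j'|}{|1-m_j^2|}
\leqslant\frac{|m_j'|}{1-|m_j|^2}=\frac1{1-|z_j|^2}.$$
For $|z|^2<1/5$ this gives $|G|\leqslant\frac54(|z_1|+|z_2|)\leqslant2|z|$, and so
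$$\rho e^{-|G|^2}\geqslant(1-|z|^2)(1-4|z|^2)\geqslant1-5|z|^2 .$$
On the other hand, $\rho\leqslant1-\frac12|z|^2$ on $\bD^2$. In terms of the ellipsoids
$E_c=\{c|z|^2+|w|^2<1\}$, we have shown that $E_5\subset M_G\subset E_{1/2}$.

The automorphism
$$T(z,w)=\Big(\frac{\sqrt{1-|w_0|^2}}{1-\overline{w_0}w}\,z,\
\frac{w-w_0}{1-\overline{w_0}w}\Big)$$
of $\bC^2\times\bD$ sends $(0,w_0)$ to $0$. It preserves $|z|^2/(1-|w|^2)$, and hence
every $E_c$. Thus
$B_{1/\sqrt5}\subset E_5\subset T(M_G)\subset E_{1/2}\subset B_{\sqrt2}$. \qed

\begin{lemm}
Let $\omega$ be the K\"ahler form of $g_B$ or of $g_{KE}$ on $M$. There is no $1$-form
$\theta$, bounded with respect to $\omega$, such that $d\theta=\omega$.
\end{lemm}

\lead{Proof} Write $\zeta_j=\xi_j+i\eta_j$. Since
$1-|\tanh\zeta_j|^2=\cos2\eta_j/|\cosh\zeta_j|^2$, the map
$(\zeta,w)\mapsto(\tanh\zeta_1,\tanh\zeta_2,w/(\cosh\zeta_1\cosh\zeta_2))$ identifies
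$$\Omega=\{(\zeta,w):\ |\eta_1|,|\eta_2|<\pi/4,\ \
|w|^2<\cos2\eta_1\,\cos2\eta_2\;e^{-|F|^2}\}$$
with $M$. In these coordinates $F=\zeta_1+i\zeta_2$. For $t\in\bR^2$ put
$\tau=t_1+it_2$ and
$$T_t(\zeta,w)=(\zeta+t,\ e^{-\bar\tau F-|\tau|^2/2}\,w).$$
The factor in front of $w$ is the Jacobian determinant of $T_t$, and its squared modulus
is $e^{|F|^2-|F+\tau|^2}$. Hence $T_t$ is an automorphism of $\Omega$.

We have $\omega=c\,i\pd\op\log V$ with a constant $c>0$, where $V$ is the Bergman kernel
of $\Omega$ on the diagonal, or $\det g_{KE}$. In both cases
$V=(V\circ T_t)\,|\det dT_t|^2$. So $Ve^{-|F|^2}$ is invariant under every $T_t$, and
$$\log V(\zeta,0)=|F|^2+q(\eta_1,\eta_2)$$
for some smooth function $q$.

Restrict $\omega$ to the real plane $P=\{\eta_1=\eta_2=0,\ w=0\}$. The form
$i\pd\op q=\frac i4\sum q_{jk}\,d\zeta_j\wedge d\bar\zeta_k$ restricts to zero, because
the Hessian $(q_{jk})$ is symmetric. Therefore
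$$\omega|_P=c\,i\,dF\wedge d\overline F\,|_P=2c\,d\xi_1\wedge d\xi_2 .$$
The $T_t$ are isometries and act on $P$ by translations. So the metric induced on $P$
has constant coefficients, and a coordinate square $Q\subset P$ of side $L$ has
perimeter $O(L)$. If $\omega=d\theta$ with $\theta$ bounded, Stokes' theorem gives
$$2cL^2=\int_Q\omega=\int_{\pd Q}\theta=O(L),$$
which is impossible for large $L$. \qed

\lead{Proof of Theorem 3} As $M$ is its own universal covering, Lemmas 6 and 7 prove the
first assertion. Products of the charts of Lemma 6 with automorphisms of $\bD^{n-3}$
show that $M\times\bD^{n-3}$ is uniformly squeezing. The proof of Lemma 7 applies to it
unchanged, if the $T_t$ fix the new variables and these are set to $0$ along with $w$.
\qed

\lead{Remark} The step of [Y] that fails is its Lemma 4, a uniform bound for the
logarithmic derivative of the Jacobian of $\varphi_x\circ\varphi_y^{-1}$. Its proof uses
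the interior estimates of the chart $\varphi_x$ at the point $\varphi_x(y)$, which need
not be near the origin. The exhaustion $-(\det g_{KE})^{-\alpha}$ in the proof of
[Y, Lemma 5] fails too. If it were plurisubharmonic for some $\alpha>0$, then
$\Phi=\log\det g_{KE}$ would satisfy $\alpha\,i\pd\Phi\wedge\op\Phi\leqslant i\pd\op\Phi$.
A multiple of $\op\Phi$ would then be a bounded primitive of the K\"ahler form, contrary
to Lemma 7.

The application to Serre's problem [Y, Corollary 4] needs only hyperconvexity, so it is
secured by our Lemma 2. We make no claim about the statements deduced in [Y] from (e),
nor about the K\"ahler-hyperbolicity of other metrics quasi-isometric to $g_B$.

\heading{References}

\refitem{Ca} Calabi, E., Improper affine hyperspheres of convex type and a generalization
of a theorem by K. J\"orgens, Michigan Math. J. 5 (1958), 105--126.

\refitem{CY} Cheng, S.-Y., Yau, S.-T., On the existence of a complete K\"ahler metric on
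noncompact complex manifolds and the regularity of Fefferman's equation, Comm. Pure Appl.
Math. 33 (1980), 507--544.

\refitem{DGZ1} Deng, F., Guan, Q., Zhang, L., Some properties of squeezing functions on
bounded domains, Pacific J. Math. 257 (2012), 319--341.

\refitem{DGZ2} Deng, F., Guan, Q., Zhang, L., Properties of squeezing functions and global
transformations of bounded domains, Trans. Amer. Math. Soc. 368 (2016), 2679--2696;
arXiv:1302.5307.

\refitem{GT} Gilbarg, D., Trudinger, N. S., Elliptic partial differential equations of
second order, second edition, Springer, Berlin, 1983.

\refitem{Gr} Gromov, M., K\"ahler hyperbolicity and $L_2$-Hodge theory, J. Differential
Geom. 33 (1991), 263--292.

\refitem{LSY} Liu, K., Sun, X., Yau, S.-T., Canonical metrics on the moduli space of
Riemann surfaces I, J. Differential Geom. 68 (2004), 571--637.

\refitem{Lu} Lu, Q.-K. (K. H. Look), Schwarz lemma and analytic invariants, Sci. Sinica 7
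(1958), 453--504.

\refitem{MY} Mok, N., Yau, S.-T., Completeness of the K\"ahler-Einstein metric on bounded
domains and the characterization of domains of holomorphy by curvature conditions, Proc.
Sympos. Pure Math. 39, Part 1, Amer. Math. Soc., 1983, 41--59.

\refitem{PSS} Phong, D. H., Sesum, N., Sturm, J., Multiplier ideal sheaves and the
K\"ahler-Ricci flow, Comm. Anal. Geom. 15 (2007), 613--632.

\refitem{Ro} Royden, H. L., The Ahlfors-Schwarz lemma in several complex variables,
Comment. Math. Helv. 55 (1980), 547--558.

\refitem{SW} Sherman, M., Weinkove, B., Interior derivative estimates for the
K\"ahler-Ricci flow, Pacific J. Math. 257 (2012), 491--501.

\refitem{Y} Yeung, S.-K., Geometry of domains with the uniform squeezing property, Adv.
Math. 221 (2009), 547--569. Statements are cited as they appear in arXiv:0906.4647.

\refitem{Z1} Zimmer, A., Compactness of the $\op$-Neumann problem on domains with bounded
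intrinsic geometry, J. Funct. Anal. 281 (2021); arXiv:2008.05953.

\refitem{Z2} Zimmer, A., Hankel operators on domains with bounded intrinsic geometry,
arXiv:2105.15011.

\refitem{Z3} Zimmer, A., Weakly holomorphic homogeneous regular manifolds,
arXiv:2503.17848.

\end{document}
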